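# An Optimal Statistic for Diffeomorphisms between Data Sets, with an Application to Reservoir Computers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pecora and Carroll proposed statistics for deciding whether two simultaneously recorded data sets are related by a diffeomorphism. They left open the construction of a null hypothesis for differentiability. We give a null hypothesis, together with a statistic that tests it using the least possible amount of data, up to a constant factor. The statistic is computed by linear programming. Suppose the first data set lies on a $d$-dimensional, possibly fractal, attractor in $\mathbb R^K$. Fitting a map of smoothness $s\in(1,2]$ to accuracy $\delta$ requires order $M=\delta^{-d/s}$ points. We prove that order $M^{1-1/k}$ independent points, with $k=3\cdot2^{K-1}$, suffice to test for a diffeomorphism, and that in the worst case every test needs this many. For bi-Lipschitz homeomorphisms the answer is $M^{1/2}$. The exponents do not depend on the dimension of the second data set. For a contracting reservoir computer with a mixing hyperbolic drive, the guarantee holds along one trajectory, using a Theiler window of logarithmic length.

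> **Lead paragraph.** A test for a smooth, invertible relation between two time series is most useful if it can answer before there are enough data to fit the relation. We show that this is possible, and we determine how much earlier the answer can come. Any substantial failure of a diffeomorphism is visible on some small group of data points, whose size depends only on the number of drive variables. Such a group appears by chance while most of the attractor is still unresolved. A statistic that responds to a single bad group therefore needs fewer points than a fit does. We prove that no statistic can improve on its rate.

## I. INTRODUCTION

Given two data sets matched point for point, how many points are needed to decide whether one is a smooth, invertible image of the other? The question is central for a reservoir computer (RC), whose success is usually attributed to its carrying an embedded copy of the attractor of its drive.

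Pecora and Carroll [1], continuing earlier work with Heagy [2], approach the question through neighborhoods of fiducial points. Their continuity statistic averages the radii of the images of these neighborhoods. Their diffeomorphism statistic compares local dimensions and asks whether local linear fits in the two directions are inverse to each other. They note that the second statistic has no null hypothesis, so the probability of passing it by accident is unknown.

Neighbor methods have also been developed for generalized synchronization [3] and topological conjugacy [4]. Śpiewak [5] recently proved limit theorems for the false nearest neighbors algorithm, without bounds on the length of the time series. Finite-sample guarantees based on Whitney's extension theory are known for smooth regression [6] and for testing the manifold hypothesis [7]. Both proceed by fitting.

Here we determine the worst-case number of points for the diffeomorphism question, including its dependence on resolution and confidence. To our knowledge this number was not known.

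Two earlier ideas are essential. One is the finiteness theorem of Shvartsman and of Brudnyi and Shvartsman [8,9], which is the origin of the number $3\cdot2^{K-1}$. The other comes from property testing [10,11]: many disjoint bad $k$-tuples among $M$ items can be detected by sampling about $M^{1-1/k}$ items. We extend the finiteness theorem to diffeomorphisms, with a number that is independent of the size of the RC. We then turn it into a test on arbitrary attractors and prove a matching lower bound for all tests. The paper is analytical and reports no numerical experiments.

## II. DIFFEOMORPHISMS IN A DRIVE–RESERVOIR SYSTEM

Let $x\in[0,1]^K$ be the state of the drive and $r\in[0,1]^N$ the state of the RC. Following Ref. [1], we call the components of a simultaneous pair $z=(x,r)$ *time-twins*. Let $\nu$ be the distribution of $z$. We use the maximum norm $|\cdot|$ on vectors and the induced norm on matrices.

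We make one geometric assumption throughout. For some $A$ and some $0<d\le K$, the support $\mathcal D$ of the drive satisfies

$$
\mathcal D\text{ is covered by at most }A\rho^{-d}\text{ balls of radius }\rho,\qquad 0<\rho\le1. \tag{1}
$$

This holds for $d=K$ and for any $d$ above the upper box dimension of $\mathcal D$. We assume nothing about the dimension of the RC data, and $r$ need not be a function of $x$.

Fix a smoothness $s\in[1,2]$. For $s>1$ put

$$
[F]=\sup_{x\ne x'}\frac{|DF(x)-DF(x')|}{|x-x'|^{s-1}},\qquad \|F\|=\max\{\sup|F|,\ \sup|DF|,\ [F]\}.
$$

For $s=1$, let $[F]$ be the Lipschitz constant and $\|F\|=\max\{\sup|F|,[F]\}$. In both cases $[F]$ is unchanged by the rescaling $F\mapsto\rho^sF(\cdot/\rho)$.

**Definition.** For $L\ge1$, an *$L$-pair* consists of maps $\Phi:\mathbb R^K\to\mathbb R^N$ and $\Psi:\mathbb R^N\to\mathbb R^K$ with $\|\Phi\|,\|\Psi\|\le L$. Its *residual* is

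$$
e(z)=\max\{|r-\Phi(x)|,\ |x-\Psi(r)|\}.
$$

The pair *fits a set within* $\delta$ if $e\le\delta$ on the set, and *fits it exactly* if $e=0$ there.

An exact fit to the support of $\nu$ says that the two attractors are in bijection, and that the bijection and its inverse extend smoothly to the surrounding spaces. For $s>1$ this is the usual meaning of a diffeomorphism between sets that need not be manifolds, here with Hölder derivatives. For $s=1$ it is a bi-Lipschitz homeomorphism.

We use two elementary facts repeatedly. The residual of an $L$-pair is $2L$-Lipschitz in $z$. Also, if finitely many points are at least $t\le1$ apart, the values of a map at those points can be changed by any amounts up to $\varepsilon$ by adding smooth bumps with disjoint supports. This *bump correction* costs at most $C\varepsilon t^{-s}$ in norm.

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $s,K,N,d,A$ and the norm bounds under discussion. They may change from line to line.

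## III. EXTENSION STATISTIC

Given a record $z_1,\dots,z_n$ and a noise allowance $\sigma\ge0$, find the least $\lambda$ for which there are vectors $y_i$ and matrices $J_i$ satisfying, for all $i,j$,

$$
\begin{gathered}
|y_i-r_i|\le\sigma,\qquad |y_i|\le\lambda,\qquad |J_i|\le\lambda,\\
|y_j-y_i-J_i(x_j-x_i)|\le\lambda|x_j-x_i|^s,\\
|J_j-J_i|\le\lambda|x_j-x_i|^{s-1}.
\end{gathered} \tag{2}
$$

For $s=1$ set $J_i=0$ and omit the last line. This is a linear program, and its value is $\infty$ if it is infeasible. Solve it again with $x$ and $r$ exchanged. The *extension statistic* $\Lambda_n$ is the larger of the two values. It requires no choice of neighborhood size or singular value cutoff.

The constraints are Whitney's conditions, which are familiar in smooth interpolation [6,7]. Taylor's theorem gives

$$
\text{an }L\text{-pair fits the record within }\sigma\ \Longrightarrow\ \Lambda_n\le L. \tag{3}
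$$

The Whitney–Glaeser extension theorem [12], or McShane's theorem [13] when $s=1$, gives a constant $C_W=C_W(s,K,N)\ge1$ such that

$$
\Lambda_n\le L\ \Longrightarrow\ \text{a }C_WL\text{-pair fits the record within }\sigma. \tag{4}
$$

These facts settle the behavior for unlimited data. With $\sigma=0$, the nondecreasing sequence $\Lambda_n$ is bounded if and only if some pair fits the closure of the record exactly. One direction is Eq. (3). For the other, apply the Arzelà–Ascoli theorem to the pairs in Eq. (4). Our concern is what can be concluded at finite $n$.

## IV. A NULL HYPOTHESIS AND THE NUMBER OF POINTS NEEDED TO REJECT IT

A finite record cannot exclude a defect that is arbitrarily small or arbitrarily rare. We therefore fix a resolution $\delta\in(0,1]$ and a fraction $\eta\in(0,1]$ of the attractor.

**Null hypothesis $H_0(L',\delta,\eta)$.** Every $L'$-pair has $\nu\{e>\delta\}\ge\eta$.

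**Alternative $H_1(L)$.** Some $L$-pair fits the support of $\nu$ exactly.

The null does not prescribe how the diffeomorphism fails. It covers multivalued responses, folds, jumps and continuous but rough functions. In fact, if no $L'$-pair fits the support exactly, then the null holds for all small $\delta$ and $\eta$. Otherwise there would be $L'$-pairs whose residuals tend to zero in measure, and an Arzelà–Ascoli limit of them would fit exactly.

We reject the null, and declare a diffeomorphism at resolution $\delta$, when $\Lambda_n\le L$.

Points from a time series are dependent and may be noisy. We measure both effects by

$$
\gamma(t)=\inf\ \Pr\Big(\max_{i\le n}|z_i-z_i'|>t\Big),
$$

where the infimum is over all couplings of the record with independent samples $z_1',\dots,z_n'$ from $\nu$. For exact independent samples $\gamma=0$. Section VII A bounds $\gamma$ along a trajectory.

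Finally, put

$$
k=\begin{cases}2,&s=1,\\ 3\cdot2^{K-1},&1<s\le2,\end{cases}\qquad M=\delta^{-d/s},\qquad I=\min\Big\{\eta n,\ \frac{(\eta n)^k}{M^{k-1}}\Big\}.
$$

**Theorem 1.** For each $L\ge1$ there are $L'\ge L$ and $c>0$, depending only on $s,K,N,d,A,L$, with the following properties for all $n,\delta,\eta$ and $0\le\sigma\le c\delta^s$.

(a) Under $H_1(L)$, every record whose points are within $\sigma/(2L)$ of the support of $\nu$ has $\Lambda_n\le L$.

(b) Under $H_0(L',\delta,\eta)$,

$$
\Pr(\Lambda_n\le L)\le 4\exp(-cI)+\gamma(c\delta^s). \tag{5}
$$

**Theorem 2.** Let $N>K$, $A\ge2^{K+1}$ and $L'\ge L\ge4$. There are constants $C,\delta_0,\eta_0>0$, which may also depend on $L'$, such that the following holds for $\delta\le\delta_0$, $\eta\le\eta_0$ and all $n$. Every test based on $n$ exact independent samples, randomized or not, satisfies

$$
\sup_{H_0(L',\delta,\eta)}\Pr(\text{reject})+\sup_{H_1(L)}\Pr(\text{do not reject})\ \ge\ \tfrac14\exp(-CI). \tag{6}
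$$

The suprema are over distributions that satisfy Eq. (1).

The same quantity $I$ appears in both bounds. In the setting of Theorem 2, with $L'$ from Theorem 1, the least number of independent points that achieves total error $p\le1/8$ is therefore

$$
\boxed{\,n\asymp\frac1\eta\Big(M^{1-1/k}\log^{1/k}\frac1p+\log\frac1p\Big)\,} \tag{7}
$$

and $\Lambda_n$ attains it. Here $\asymp$ means equality up to factors independent of $\delta,\eta,p$. Since Theorem 2 allows any $L'$, widening the gap between $L$ and $L'$ does not improve the exponent.

Table I compares Eq. (7) with the lower bound for fitting, which we derive in Sec. VI C. For $s=1$, the test resolves defects of size $n^{-2/d}$. This is the square of the neighbor spacing of evenly spread data, which is the scale probed by the continuity statistic of Ref. [1].

**TABLE I.** Worst-case orders of the number of points, for fixed $\eta$ and $p$.

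| Relation | $K$ | $k$ | Testing | Fitting needs at least |
|---|---|---|---|---|
| Bi-Lipschitz, $s=1$ | any | 2 | $M^{1/2}$ | $M$ |
| Diffeomorphism, $s>1$ | 1 | 3 | $M^{2/3}$ | $M$ |
| Diffeomorphism, $s>1$ | 2 | 6 | $M^{5/6}$ | $M$ |
| Diffeomorphism, $s>1$ | 3 | 12 | $M^{11/12}$ | $M$ |

## V. PROBABILITY OF PASSING THE TEST BY ACCIDENT

### A. A failure is visible on $k$ points

We use the following published result.

**Finiteness theorem** (Refs. [8,9] for $s>1$, Ref. [13] for $s=1$). Let $f$ be a real function on a finite subset of $\mathbb R^K$. Suppose its restriction to every set of at most $k$ points has an extension to $\mathbb R^K$ of norm at most $1$. Then $f$ has an extension of norm at most $C(s,K)$.

It applies to vector functions one component at a time. Applied directly to the map from the RC to the drive, it would require $3\cdot2^{N-1}$ points. The first lemma removes this dependence on $N$.

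**Lemma 1.** For each $L_1\ge1$ there is $L_2\ge L_1$ with this property. If every subset of at most $k$ points of a finite set $S\subset\mathbb R^K\times\mathbb R^N$ is fitted exactly by an $L_1$-pair, then $S$ is fitted exactly by an $L_2$-pair.

*Proof.* The two-point subsets show that $S$ is the graph of a bijection, with $|x-x'|\le L_1|r-r'|$. The finiteness theorem gives $\Phi$ with $\|\Phi\|\le C$ and $r=\Phi(x)$ on $S$. For $s=1$ it gives $\Psi$ as well, so let $s>1$.

We first construct an inverse near a point $(x_0,r_0)\in S$. Choose a subspace $V\subset\mathbb R^N$ of dimension $\min(K,N)$ that contains the range of $D\Phi(x_0)$. Let $P$ be the orthogonal projection onto $V$. The map $(\mathbf 1-P)(\Phi(x)-r_0)$ and its derivative vanish at $x_0$. Multiply it by a cutoff that equals $1$ for $|x-x_0|\le\rho$ and $0$ for $|x-x_0|\ge2\rho$, and call the product $h$. Then $\sup|Dh|\le C\rho^{s-1}$.

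Fix a constant $\rho$ for which $L_1\sup|Dh|\le1/2$. Then $\|h\|\le C$. On $S_0=\{(x,r)\in S:|x-x_0|\le\rho\}$ we have

$$
r=r_0+u+h(x),\qquad u=P(r-r_0)\in V. \tag{8}
$$

Take at most $k$ points of $S_0$, and let $\Psi'$ be the inverse map of an $L_1$-pair that fits them. For each $u\in V$, the map $x\mapsto\Psi'(r_0+u+h(x))$ contracts $\mathbb R^K$ by a factor $1/2$. Call its fixed point $\Theta'(u)$. Then $|\Theta'|\le L_1$, and the implicit function theorem gives

$$
D\Theta'=(\mathbf 1-D\Psi'\,Dh)^{-1}D\Psi'|_V.
$$

The inverse matrix has norm at most $2$, so $\Theta'$ is Lipschitz. The factors in this formula are consequently bounded and $(s-1)$-Hölder in $u$, which gives $\|\Theta'\|\le C$. By Eq. (8), $x=\Theta'(u)$ at the chosen points.

In particular, $x$ is a function of $u$ on $S_0$. Since $\dim V\le K$, the finiteness theorem applies in $V$. It gives a single map $\Theta$ with $\|\Theta\|\le C$ and $x=\Theta(u)$ on all of $S_0$. Thus $r\mapsto\Theta(P(r-r_0))$ is an inverse at every point of $S$ with $|r-r_0|\le\rho/L_1$.

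To join these local inverses, take a smooth partition of unity subordinate to a lattice of overlapping cubes of side $\rho/L_1$ in $\mathbb R^N$. If a cube contains the RC component of a point of $S$, assign it the local inverse based at one such point. Assign zero to the other cubes. The weighted sum $\Psi$ has norm at most $C$ and satisfies $\Psi(r)=x$ on $S$. ∎

We also need a version that tolerates small errors.

**Lemma 2.** For each $L_1\ge1$ there are $L'\ge L_1$ and $c_1>0$ with this property for all $0<\delta\le1$. If every subset of at most $k$ points of a finite set $S$ is fitted within $\varepsilon=c_1\delta^s$ by an $L_1$-pair, then $S$ is fitted within $\delta/4$ by an $L'$-pair.

*Proof.* Let $L'$ be the constant that Lemma 1 assigns to $2L_1$. Put $t=\delta/(8L')$, and let $S'$ be a maximal $t$-separated subset of $S$. Any two of its points satisfy

$$
|r-r'|\le L_1|x-x'|+2\varepsilon,\qquad |x-x'|\le L_1|r-r'|+2\varepsilon.
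$$

For small $c_1$ we have $\varepsilon\le t/4$, so both distances are at least $t/(2L_1)$.

Bump correction now makes the fit on any $k$ or fewer points of $S'$ exact. The cost is $C\varepsilon(2L_1/t)^s$, which is at most $L_1$ for small $c_1$. By Lemma 1, an $L'$-pair fits $S'$ exactly. Its residual on $S$ is at most $2L't=\delta/4$. ∎

### B. Counting the possible fits

The next argument adapts the entropy estimate of Kolmogorov and Tikhomirov [14]. We arrange it so that only the dimension of the drive enters.

**Lemma 3.** There is a family $\mathcal F$ of at most $\exp(CM)$ $L'$-pairs with this property. Every $L'$-pair, with residual $e$, has a representative in $\mathcal F$ whose residual is at most $\delta$ wherever $x\in\mathcal D$ and $e(z)\le\delta/4$.

*Proof.* Cover $\mathcal D$ as in Eq. (1) at the radii $2^{-j}$, $j=0,\dots,j_*$, using only balls that meet $\mathcal D$. Let $\|\Phi\|\le L'$. At each center of level $j$, list the entries of $\Phi$ rounded to multiples of $2^{-js}$. If $s>1$, also list the entries of $D\Phi$ rounded to multiples of $2^{-j(s-1)}$.

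At level zero there are at most $C$ possibilities per center. Each center of level $j\ge1$ is within $3\cdot2^{-j}$ of a center of level $j-1$. By Taylor's theorem, the entries at the latter leave at most $C$ possibilities at the former. The logarithm of the number of lists is thus at most $C\sum_{j\le j_*}2^{jd}\le C2^{j_*d}$.

Two maps with the same list differ on $\mathcal D$ by at most $C_02^{-j_*s}$, where $C_0\ge1$ does not depend on $A$. Choose the least $j_*$ that makes this at most $\delta/4$, so that $2^{-j_*}\asymp\delta^{1/s}$. Keeping one map $\Phi'$ for each list leaves at most $\exp(CM)$ maps.

For each $\Phi'$, let $Y$ be the closed $\delta/2$-neighborhood of $\Phi'(\mathcal D)$. The map $\Phi'$ is Lipschitz, and the radii used above are at least $c\delta^{1/s}\ge c\delta$. Hence $Y$ satisfies Eq. (1) at those radii, with a larger constant. The same argument gives at most $\exp(CM)$ maps $\Psi'$ that approximate every $\Psi$ of norm at most $L'$ within $\delta/4$ on $Y$. Let $\mathcal F$ consist of all the resulting pairs.

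If $x\in\mathcal D$ and $e(z)\le\delta/4$, then $|r-\Phi'(x)|\le\delta/2$. So $r\in Y$, and $|x-\Psi'(r)|\le\delta/2$. ∎

### C. Proof of Theorem 1

Part (a) follows from Eq. (3) and the Lipschitz bound on the residual.

For part (b), put $L_1=C_WL$ and take $L'$ and $\varepsilon=c_1\delta^s$ from Lemma 2. Assume the null. Let $\pi_j$ be the probability that some $L_1$-pair fits $j$ independent samples within $\varepsilon$. This is nonincreasing in $j$. We bound $\pi_n$ by drawing a sample large enough for fitting and then discarding points at random.

Choose $C_1\ge1$ with $|\mathcal F|\le\exp(C_1M/16)$, and draw

$$
m=\max\{n,\lceil C_1M/\eta\rceil\}
$$

independent points. A fixed member of $\mathcal F$ has residual above $\delta$ at each point with probability at least $\eta$. By Chernoff's inequality, this happens at fewer than $\eta m/2$ points with probability at most $\exp(-\eta m/8)$. Sum over $\mathcal F$ and apply Lemma 3. Except with probability $\exp(-\eta m/16)$,

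$$
\text{every }L'\text{-pair has residual above }\delta/4\text{ at }\eta m/2\text{ or more indices.} \tag{9}
$$

Call a set of at most $k$ indices an *obstruction* if no $L_1$-pair fits its points within $\varepsilon$. Choose a maximal family of disjoint obstructions, and let $q$ be their number. The remaining indices contain no obstruction. By Lemma 2, one $L'$-pair fits all of them within $\delta/4$. Whenever Eq. (9) holds, it follows that $q\ge\eta m/(2k)$.

Now keep each index independently with probability $\theta=n/(2m)$. The probability that none of the $q$ obstructions is kept whole is at most $\exp(-q\theta^k)$. The kept points form an independent sample whose size $B$ is binomial with mean $n/2$. Markov's inequality gives $\Pr(B\le n)\ge1/2$, so

$$
\tfrac12\pi_n\le\mathbb E\,\pi_B\le\exp\Big(-\frac{\eta m}{16}\Big)+\exp\Big(-\frac{(\eta n)^k}{k\,2^{k+1}(\eta m)^{k-1}}\Big).
$$

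Since $\eta n\le\eta m\le\max\{\eta n,2C_1M\}$, we obtain $\pi_n\le4\exp(-cI)$.

Finally, suppose the actual record has $\Lambda_n\le L$. By Eq. (4), an $L_1$-pair fits it within $\sigma\le c\delta^s$. If the coupled independent points are within $c\delta^s$ of the record, the same pair fits them within $(1+2L_1)c\delta^s$. This is at most $\varepsilon$ for small $c$, which proves Eq. (5). ∎

## VI. NO STATISTIC CAN USE FEWER POINTS

### A. Smooth and rough data that agree on every $k-1$ points

The number $k$ in the finiteness theorem is known to be sharp [8,9]. We need this fact in the following form, which is proved in Supplement A. Let $Q_0=[1/4,3/4]^K$.

**Lemma 4.** For every $T\ge1$ there are distinct points $a_1,\dots,a_k$ in the interior of $Q_0$, a vector $f\in\mathbb R^k$, and real functions $G_1,\dots,G_k$ supported in $Q_0$, such that:

1. $\|G_i\|\le1$, and $G_i(a_j)=f_j$ for all $j\ne i$.
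2. Every $F$ with $F(a_j)=f_j$ for all $j$ has $[F]>T$.

This defeats a test that waits for an obstruction. A general test, however, might notice that its incomplete groups of points have unusual statistics. The next lemma removes that possibility.

**Lemma 5.** There are finitely supported probability distributions $\mu_0$ and $\mu_1$ on $\mathbb R^k$ such that:

1. They have the same marginals on every set of $k-1$ coordinates.
2. $\mu_0$ gives the vector $f$ a probability $b>0$.
3. Every vector in the support of $\mu_1$ equals $(G(a_1),\dots,G(a_k))$ for some $G$ supported in $Q_0$ with $\|G\|\le2$.

*Proof.* For a large integer $\ell$, let $\Delta$ be the set of $v\in\mathbb Z^k$ with nonnegative entries and sum $\Sigma v<\ell$. Take one difference of its indicator function in each coordinate:

$$
\omega(v)=\sum_{w\in\{0,1\}^k}(-1)^{\Sigma w}\,\mathbf 1_\Delta(v-w).
$$

The sum of $\omega$ over any one coordinate telescopes to zero. Its positive and negative parts therefore have equal mass and equal marginals on every $k-1$ coordinates.

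We have $\omega(0)=1$. At any other $v\in\Delta$, the contributing vectors $w$ are those supported on the nonzero coordinates of $v$, and their signs cancel. Also $\omega(v)=0$ if $v$ has a negative entry or if $\Sigma v\ge\ell+k$. Hence the negative part of $\omega$ is carried by the layer

$$
v\ge0,\qquad \ell\le\Sigma v<\ell+k.
$$

Put $t_i=G_i(a_i)-f_i$. Let $\mu_0$ and $\mu_1$ be the images of the normalized positive and negative parts of $\omega$ under

$$
v\mapsto(f_i+t_iv_i/\ell)_{i=1}^k.
$$

This map acts on each coordinate separately and sends $0$ to $f$. That gives properties 1 and 2.

For $v$ in the layer, the convex combination $\sum_i(v_i/\Sigma v)G_i$ has norm at most $1$. Its value at $a_j$ is $f_j+t_jv_j/\Sigma v$, which is within $|t_j|k/\ell$ of the required value. For large $\ell$, bump correction inside $Q_0$ removes these errors at a cost of at most $1$. ∎

### B. Proof of Theorem 2

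Apply Lemmas 4 and 5 with $T=L'+1$. By bump correction, there is $\tau>0$ such that

$$
|F(a_j)-f_j|\le\tau\text{ for all }j\ \Longrightarrow\ [F]>L'. \tag{10}
$$

*The drive data.* Starting from $[0,1]^K$, repeatedly replace each cube by its $2^K$ corner cubes, with side ratio $2^{-K/d}\le1/2$. Stop at the smallest side $\rho$ for which $\tau\rho^s\ge\delta$. There are then $m=\rho^{-d}\asymp M$ cubes $Q=c_Q+\rho[0,1]^K$ with disjoint interiors.

Put $\beta=2k\eta/b$, and take $\eta_0=b/(4k)$ so that $\beta\le1/2$. Give each point $x_{Q,j}=c_Q+\rho a_j$ the mass $\beta/(km)$, and give the origin the mass $1-\beta$.

For $\rho\le t\le1$, the cubes of a suitable generation give a cover by at most $2^Kt^{-d}$ balls of radius $t$. For $t<\rho$, the number of points is $km+1\le2^{K+1}t^{-d}$. Thus Eq. (1) holds.

*The RC data.* Choose vectors $y^Q\in\mathbb R^k$ independently, either all from $\mu_0$ or all from $\mu_1$. These vectors stay fixed during sampling. Assign to $x_{Q,j}$ the time-twin

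$$
r_{Q,j}=\big(x_{Q,j},\ \tfrac12+\rho^sy^Q_j,\ 0,\dots,0\big),
$$

and assign $(0,\tfrac12,0,\dots,0)$ to the origin. For small $\delta_0$ these points lie in $[0,1]^N$. This defines two random distributions $\nu$.

*Vectors from $\mu_1$ give the alternative.* Let $G^Q$ be the function that Lemma 5 supplies for $y^Q$, and put

$$
g(x)=\sum_Q\rho^sG^Q\big((x-c_Q)/\rho\big).
$$

The supports are disjoint, so a difference between two points involves at most two terms. Hence $[g]\le4$ and $\|\tfrac12+g\|\le4$. Let $\iota:\mathbb R^K\to\mathbb R^K$ have norm at most $2$ and equal the identity on the unit cube. Then $\Phi=(\iota,\tfrac12+g,0,\dots,0)$ and $\Psi(r)=\iota(r^{(1)},\dots,r^{(K)})$ form a $4$-pair that fits exactly.

*Vectors from $\mu_0$ usually give the null.* Except with probability $\exp(-bm/8)$, at least $bm/2$ cubes have $y^Q=f$. In such a cube, apply Eq. (10) to the rescaled $(K+1)$st component of $\Phi$, less the constant $1/2$. It shows that every $L'$-pair has residual above $\delta$ at one of the $k$ points. The mass missed is at least $(bm/2)\beta/(km)=\eta$.

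*The samples usually look the same.* Call a cube *complete* if all $k$ of its points are sampled. The sampled drive points have the same distribution in both cases. Given these points, if no cube is complete, their time-twins also have the same distribution, by Lemma 5. The left side $R$ of Eq. (6) therefore satisfies

$$
R\ge\Pr(\text{no cube is complete})-\exp(-bm/8). \tag{11}
$$

Put $u=\beta n/m$, and first suppose $u\le b/32$. Stop an infinite independent sample after a Poisson number of draws with mean $2n$. The counts at different points are then independent. Each point of a cube is hit with probability at most $2u/k\le u$. The origin is hit at least $n$ times with probability at least $1/2$, because its count is Poisson with mean at least $n$.

If the origin is hit $n$ or more times and no cube is complete, then the first $n$ draws complete no cube. Thus

$$
\Pr(\text{no cube is complete})\ge\tfrac12(1-u^k)^m\ge\tfrac12\exp(-2mu^k).
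$$

Take $\delta_0$ small enough that $\exp(-bm/16)\le1/4$. Since $2u^k\le b/16$, Eq. (11) gives $R\ge\tfrac14\exp(-2mu^k)$. Moreover $mu^k=(\beta n)^k/m^{k-1}\le\beta n$, so $mu^k\le CI$. This proves Eq. (6) in the first case.

If $u>b/32$, then $\eta n\ge cM$, and so $I\ge c\eta n$. Compare any one of the alternatives above with the null distribution in which every $y^Q=f$. Under both, all samples fall at the origin with probability $(1-\beta)^n$. Hence $R\ge\exp(-2\beta n)\ge\exp(-CI)$. ∎

### C. Comparison with function fitting

Use the same construction with one point at the center of each cube and $\beta=8\eta\le1/2$. Let the $(K+1)$st RC component there be $\tfrac12\pm2\delta$, with independent fair signs. If $\rho^s$ is a large enough multiple of $\delta$, every choice of signs satisfies $H_1(4)$.

When $n\le m/(2\beta)$, each center is unsampled with probability at least $1/2$. Any estimate of $\Phi$ at an unsampled center errs by more than $\delta$ with probability at least $1/2$. The expected mass on which it errs is therefore at least $\beta/4=2\eta$.

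So fitting needs order $M/\eta$ points even when a diffeomorphism is known to exist. Testing saves a factor of order $M^{1/k}$.

## VII. APPLICATIONS TO RESERVOIR COMPUTERS

### A. One trajectory and the Theiler window

Let the drive be a $C^2$ diffeomorphism on a topologically mixing hyperbolic attractor, with its Sinai–Ruelle–Bowen measure. Let the RC be

$$
r(t+1)=F(x(t),r(t)),\qquad r\in[0,1]^N,
$$

where $F$ is Lipschitz in $x$ and is a uniform contraction in $r$ in some norm. We take the RC in its stationary state. The contraction may be arbitrarily weak, so nondifferentiable generalized synchronization is allowed.

**Proposition.** If the record consists of every $w$th state, then

$$
\gamma(t)\le Cn\exp(-cw)\qquad\text{whenever }t\ge C\exp(-cw).
$$

Here the constants depend on the drive and the RC.

*Proof.* By Bowen [15], the drive is a Hölder image of a mixing subshift of finite type with a Gibbs measure. Symbol sequences that agree on $[-j,j]$ give drive states within $C\exp(-cj)$. Cylinder events $U,V$ separated by a gap of length $j$ satisfy

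$$
|\Pr(U\cap V)-\Pr(U)\Pr(V)|\le C\exp(-cj)\Pr(U)\Pr(V). \tag{12}
$$

If two sequences agree on $[-2j,2j]$, their drive states at the times $-j,\dots,0$ are within $C\exp(-cj)$. By contraction, their RC states at time $0$ satisfy a bound of the same form.

Around each sampling time take the block of symbols of radius $\lfloor w/3\rfloor$. Applying Eq. (12) to each block and its predecessors shows that the joint law of the blocks is within $Cn\exp(-cw)$ of the product law in total variation. We can therefore couple them to independent blocks, with agreement outside an event of that probability.

Complete each independent block to a full sequence, independently and according to the conditional Gibbs measure. The resulting states $z_i'$ are independent with law $\nu$. When the blocks agree, $|z_i-z_i'|\le C\exp(-cw)$. ∎

A Theiler window [16] of length $w=O(\log(n/(p\delta)))$ therefore makes the last term of Eq. (5) smaller than $p$. A single deterministic trajectory suffices, and its length exceeds Eq. (7) only by this logarithmic factor.

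Rejecting the null has a direct meaning for the RC. It asserts that some readout $\Psi$ of norm at most $L'$, possibly nonlinear, recovers every drive variable within $\delta$ on all but a fraction $\eta$ of the attractor.

### B. A nowhere differentiable response that local fits accept

Baker's maps driving linear filters are standard examples of nonsmooth synchronization [17]. A borderline case separates $\Lambda_n$ from the local test of Ref. [1]. Take

$$
(a,x)\mapsto\Big(2a-b,\ \frac{x+2b}{3}\Big),\quad b=\lfloor2a\rfloor,\qquad y\mapsto\frac{2\kappa x-y}{3},
$$

with $0<\kappa\le1$. Let the response be $r=(a,x,y)$, which is an exact copy of the drive together with one linear node. In terms of the past symbols $b_{-j}$, substitution shows that the stationary state is

$$
x=2\sum_{j\ge1}b_{-j}3^{-j},\qquad y=4\kappa\sum_{j\ge2,\ j\text{ even}}b_{-j}3^{-j}.
$$

Comparison at the first differing symbol gives $|\Delta y|\le\tfrac92\kappa|\Delta x|$, so the relation is bi-Lipschitz. Changing one odd symbol gives $\Delta y/\Delta x=0$, while changing one even symbol gives $\Delta y/\Delta x=2\kappa$. Both occur at arbitrarily small scales around every point. The response is thus nowhere differentiable.

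In any neighborhood, the third singular value of the RC displacements is at most $\tfrac92\kappa$ times the first. For small $\kappa$ it falls below any preset relative cutoff. Moreover, whenever the two untruncated least-squares fits are unique, the inverse fit is the projection onto $(a,x)$, and the first two rows of the forward fit form the identity. Their product is exactly $\mathbf 1$, however many points are recorded.

By Sec. III, the extension statistic with $\sigma=0$ gives the correct answer along any dense trajectory. It stays bounded for $s=1$ and tends to infinity for every $s>1$.

## VIII. CONCLUSIONS

The existence of a diffeomorphism between paired data sets can be tested against a null hypothesis that covers every kind of failure at a stated resolution. Equation (7) gives the optimal number of points. The main properties of the test are these:

- It always passes a true diffeomorphism of norm at most $L$.
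- Its probability of an accidental pass has the best possible exponent, up to a constant.
- It needs fewer points than function fitting, by a power of the resolution.
- It applies to fractal attractors and needs no estimate of a tangent space.
- The size of the RC affects the constants but not the exponents.

The results have limits. We have not evaluated $c$ and $L'$, and a numerical significance level would require this. The lower bound is a worst case over distributions, so a particular attractor may need fewer points. The noise allowance is of order $\delta^s$. Finally, we have bounded $\gamma$ only for hyperbolic drives. For the Lorenz system, Theorem 1 applies to independent stationary runs, and its use on a single run would require a separate bound on $\gamma$.

## SUPPLEMENT A: A FAILURE OF SMOOTHNESS THAT NEEDS ALL $k$ POINTS

We prove Lemma 4. The sharpness of $k$ is due to Refs. [8,9]. We include a proof because Sec. VI needs a bound on the seminorm and extensions with compact support.

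For a function $f$ on a finite set $E$, put $[f]_E=\inf\{[F]:F=f\text{ on }E\}$. This is a seminorm, and it is at most a constant depending on $E$ times $\max|f|$.

**Claim.** There are a set $E$ of $k$ points and a function $f$ on it such that $[f]_E$ is arbitrarily large, while deleting any one point permits an extension of seminorm at most $1$.

For $s=1$, take two points with very different values. For $s>1$ and $K=1$, take a large multiple of the values $(0,0,1)$ at the points $0,1,2$. Any two of these values have an affine extension, whose seminorm is zero.

For $s>1$ we proceed by induction on $K$. Let $T\ge2$. After rescaling the values, the claim in dimension $K-1$ gives a set $E\subset\mathbb R^{K-1}$ of $k/2$ points and a function $g$ with $[g]_E\ge T^2$. For each $a\in E$, it also gives an extension $G_a$ of $g|_{E\setminus\{a\}}$ with $[G_a]\le1/T$.

Write points of $\mathbb R^K$ as $(u,v)$ with $v\in\mathbb R$, and let $\mathbf e$ be the first coordinate vector of $\mathbb R^{K-1}$. For small $\rho$ put

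$$
E_0=\{(\rho u,\rho^sg(u)):u\in E\},\qquad E_1=(\mathbf e,0)+E_0.
$$

Define $f=0$ on $E_0$ and $f=Tv$ on $E_1$. The union has $k$ points.

*Deleting one point.* Fix a smooth cutoff $\chi$ that equals $1$ for $|u|\le1/4$ and $0$ for $|u|\ge1/2$. The function $T\rho^sG_a(u/\rho)$ has seminorm at most $1$. Its value and gradient at $0$ tend to zero with $\rho$. Hence, for small $\rho$,

$$
B_a(u)=\chi(u)\,T\rho^sG_a(u/\rho)
$$

satisfies $[B_a]\le C_*$, with $C_*$ depending only on $s$ and $K$. If the point over $a$ is deleted from $E_0$, then $Tv-B_a(u)$ extends the remaining data. If it is deleted from $E_1$, then $B_a(u-\mathbf e)$ does. Both extensions have seminorm at most $C_*$.

*Keeping all points.* Let $F$ be any extension of $f$, and put $q=\partial_vF(0,0)$. Expand $F(\rho u,\rho^sg(u))=0$ in the last variable and divide by $\rho^s$. This gives

$$
-q\,g(u)=\rho^{-s}F(\rho u,0)+O\big([F]\rho^{s-1}\big),\qquad u\in E,
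$$

where the implied constant does not depend on $F$ or $\rho$. The first function on the right has seminorm at most $[F]$. Taking $[\cdot]_E$ of both sides gives $|q|T^2\le2[F]$ for small $\rho$.

The same argument, applied to $F-Tv$ on $E_1$, gives $|\partial_vF(\mathbf e,0)-T|\,T^2\le2[F]$. The two values of $\partial_vF$ differ by at most $[F]$. Therefore

$$
T\le[F]+4[F]/T^2\le2[F].
$$

Since $T$ is arbitrary, dividing $f$ by $C_*$ completes the induction and proves the claim.

*Compact support.* Let $G$ be one of the $k$ extensions of seminorm at most $1$. Multiply it by $\chi(x/R)$, where $\chi$ is now the same kind of cutoff on $\mathbb R^K$ and $R$ is large enough that the data points are unaffected.

Split $G$ into its affine Taylor polynomial at $0$ and a remainder, using the constant $G(0)$ as the polynomial when $s=1$. The cut-off remainder has seminorm at most $C(s,K)$, by scale invariance. The seminorm of the cut-off polynomial tends to zero as $R\to\infty$.

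Rescale so as to preserve seminorms, and translate, so that all the supports lie in $Q_0$ and the data points lie in its interior. For functions supported in $Q_0$, the norm is bounded by a constant times the seminorm. Dividing all values by a constant that depends only on $s$ and $K$ gives Lemma 4. ∎
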